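\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inr}[1]{\langle #1 \rangle}
\newcommand{\IND}{\mathbf{1}}
\newcommand{\cen}{\operatorname{cen}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\def\proof{\noindent{\bf Proof.}\ \ }
\def\endproof{{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\par\medbreak}}

\begin{document}
\title{Empirical processes with a bounded $L_{2+\eps}$ diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mendelson bounded $\sup_{f\in F}|N^{-1}\sum_{i=1}^N f^2(X_i)-\E f^2|$ in terms of $\gamma_2(F,\psi_2)$ and the $\psi_1$ diameter of $F$. Later work allowed the $L_q$ diameter for $q>4$. We prove the same bound for every $q>2$, find the optimal dependence on $q$ in both of its terms, and show that a rearrangement invariant norm can serve as the diameter only if it dominates one of these $L_q$ norms. We also reduce the complexity parameter, so that a single inequality covers both subgaussian classes and bounded, uniformly convex ones.
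\end{abstract}

\section{Introduction}\label{sec:intro}

Let $F$ be a class of functions on a probability space $(\Omega,\mu)$ and let $X_1,\dots,X_N$ be an independent sample from $\mu$. The accuracy with which the sample reproduces the $L_2$ norms of the members of $F$ is
$$
Q_N(F)=\sup_{f\in F}\Big|\frac1N\sum_{i=1}^N f^2(X_i)-\E f^2\Big|.
$$
For a symmetric class, the basic estimates on $Q_N(F)$ have the form
\begin{equation}\label{eq:form}
\E Q_N(F)\le A\,d_E\,\frac{\gamma_2(F,\psi_2)}{\sqrt N}+B\,\frac{\gamma_2^2(F,\psi_2)}{N},
\qquad d_E=\sup_{f\in F}\|f\|_E,
\end{equation}
where $\gamma_2$ is Talagrand's functional. Whenever there is concentration the first term is the larger one, and so the strength of \eqref{eq:form} depends on how weak the norm $E$ can be.

The contraction principle gives $E=L_\infty$. The case $E=\psi_2$ goes back to \cite{KM,MPT}; see \cite{Bed,Dir} for the tail estimates. The main theorem of Mendelson \cite{M10} is that one may take $E=\psi_1$. Mendelson and Paouris \cite{MP} then reached $E=L_q$ for every $q>4$. The strongest general result we know of is in \cite{M16}, which has a smaller complexity parameter and sharp probability estimates, again for $q>4$. For $q\le4$ the method of \cite{MP} loses a power of $N$.

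Since the variance of $f^2$ is a fourth moment, one might expect the exponent $4$ to be the true barrier. Our main result shows that the barrier is at $2$. Throughout, for $q>2$,
$$
d_q=\sup_{f\in F}\|f\|_{L_q}\qquad\text{and}\qquad r=\frac{q}{q-2}.
$$

\noindent{\bf Theorem A.} {\it There is an absolute constant $c$ such that for every $q>2$, every symmetric class $F$ and every $N$,
$$
\E Q_N(F)\le c\left(\sqrt r\,d_q\,\frac{\gamma_2(F,\psi_2)}{\sqrt N}+r\,\frac{\gamma_2^2(F,\psi_2)}{N}\right).
$$
For an arbitrary class and $u\ge1$, the same bound holds for $Q_N(F)$ with probability at least $1-ce^{-u}$, once $\gamma_2(F,\psi_2)$ is replaced by $\gamma_2(F,\psi_2)+\sqrt u\,d_{\psi_2}$.}

\medskip
This settles the question of the diameter. Call a norm rearrangement invariant if it is monotone in $|f|$ and depends only on the distribution of $|f|$.

\medskip
\noindent{\bf Theorem B.} {\it Let $E$ be a rearrangement invariant norm. Suppose that \eqref{eq:form} holds for every $N$ and every finite, symmetric class of bounded, mean-zero functions on $[0,1]$. Then $\|\cdot\|_{L_q}\le C\|\cdot\|_E$ for some $q>2$ and $C<\infty$. If $E=L_q$, then $A\ge c\sqrt r$ and $B\ge cr$, where $c>0$ is an absolute constant.}

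\medskip
The complexity parameter in Theorem A can be improved as well. Its weakness is visible in \cite[Section 6.3]{M10}. For the linear functionals indexed by $S^{n-1}$ and a measure supported in $\sqrt nB_2^n$, the estimate on $\gamma_2(F,\psi_2)$ used there is $\sqrt{n\log n}$ rather than $\sqrt n$. The sharp results for that class \cite{ALPT,Tik} were proved by Euclidean arguments. We capture what $\gamma_2$ misses by a second parameter.

\begin{Definition}\label{def:theta}
Let $K$ be a convex class of bounded functions with $0\in K$, and let $\|\cdot\|_\infty$ be the supremum norm. A \emph{$\theta$-potential} on $K$ is a lower semicontinuous function $\Psi:K\to[0,\theta^2]$ such that
\begin{equation}\label{eq:potential}
\Psi(h)+\Psi(h')-2\Psi\Big(\frac{h+h'}2\Big)\ge\|h-h'\|_\infty^2\qquad(h,h'\in K).
\end{equation}
Let $\theta(K)$ be the infimum of the $\theta$ for which a $\theta$-potential exists, and put $d_\infty(K)=\sup_{h\in K}\|h\|_\infty$.
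\end{Definition}

For instance, the functionals $\inr{t,\cdot}$, $t\in B_2^n$, on $\Omega=\sqrt nB_2^n$ have $\theta(K)\le\sqrt{2n}$, as the potential $2n|t|_2^2$ shows.

We also use a version $\Lambda_{u,\rho}(G)$ of the graded functional of \cite{M16}, given in Definition \ref{def:Lambda}. It involves only finitely many moments at each level of the chain, and it never exceeds $c(\gamma_2(G,\psi_2)+\sqrt u\,d_{\psi_2}(G))$.

\medskip
\noindent{\bf Theorem C.} {\it There is an absolute constant $c$ with the following property. Let $q>2$, $u\ge1$ and $F\subset G+K$, where $G$ is any class and $K$ is as in Definition \ref{def:theta}. Put
\begin{equation}\label{eq:Gamma}
\Gamma=\sqrt r\,\big(\Lambda_{u,240r}(G)+\theta(K)+\sqrt u\,d_\infty(K)\big).
\end{equation}
Then, with probability at least $1-ce^{-u}$,
$$
Q_N(F)\le c\left(d_q\frac{\Gamma}{\sqrt N}+\frac{\Gamma^2}{N}\right).
$$}

Here $d_q$ refers to $F$ alone; the diameters of $G$ and $K$ may be much larger. The choice $G=F$, $K=\{0\}$ gives Theorem A, and extends the quadratic estimate of \cite{M16} from $q>4$ to $q>2$. Allowing $K\neq\{0\}$ can reduce the complexity by an unbounded factor (Remark \ref{rem:gap}). Our optimality statements concern the worst case over all classes. We do not claim a matching lower bound for each individual class.

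The proof has two parts. As in \cite{M10}, we first show that each vector $(f(X_i))_{i=1}^N$ is the sum of a peaky part, of Euclidean norm at most $c\Gamma$, and a regular part, which has more than two bounded empirical moments. We then bound the Bernoulli process indexed by the squares of the regular parts.

Several earlier ideas are used. Splitting each link of a chain into a peaky and a regular vector comes from \cite{M10,MP,M16}. In Section \ref{sec:large} a function is described by a few sample points and tested on the others. This is the sample compression argument of \cite{LW}, and it plays the role of the sparsifying lemma of \cite{Tik}. Our descriptions are produced by a form of mirror descent, in which one potential pays for the corrections at all scales. A common entropy potential was used by Burstein, Iosevich and Krause \cite{BIK1,BIK2} in their work on bounded orthonormal systems. That uniform convexity yields square-summable chaining estimates is known from \cite{Tal,GR,vH}, and the level sets in Section \ref{sec:squares} are in the spirit of \cite{HR}.

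Section \ref{sec:pre} collects the tools. The two parts of the proof occupy Sections \ref{sec:large} and \ref{sec:squares}. The three theorems are proved in Section \ref{sec:conc}, and Section \ref{sec:app} contains applications.

\section{Preliminaries}\label{sec:pre}

We write $a\lesssim b$ if $a\le cb$ for an absolute constant $c$. Classes $F$ are countable, or else their suprema are understood through finite subclasses. We set $P_\sigma f=(f(X_i))_{i=1}^N$, and $(\eps_i)$ are independent random signs.

For $v\in\R^N$, $|v|_p$ is the $\ell_p$ norm, and $B_2^N$ is the Euclidean unit ball. The norms $\|v\|_{L_p^N}=N^{-1/p}|v|_p$ and $\|v\|_{\psi_2^N}$ refer to the uniform probability measure on $\{1,\dots,N\}$. Operations on vectors are coordinate-wise. Recall that $\|f\|_{\psi_2}=\inf\{c:\E\exp(f^2/c^2)\le2\}$ is equivalent to $\sup_{p\ge1}\|f\|_{L_p}/\sqrt p$.

Let $f^*$ be the non-increasing rearrangement of $|f|$ on $(0,1)$, and put $f^{**}(\delta)=\delta^{-1}\int_0^\delta f^*$. This is a seminorm in $f$, and
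\begin{equation}\label{eq:rearr}
\mu\big(|f|>f^{**}(\delta)\big)\le\delta,\qquad f^{**}(\delta)\le\delta^{-1/p}\|f\|_{L_p}\quad(p\ge1).
\end{equation}
Hardy's inequality gives $\|f^{**}\|_{L_q(0,1)}\le2\|f\|_{L_q}$ for $q\ge2$. For a vector, $v_m^*$ is the $m$-th largest of the $|v_i|$ and $v_m^{**}=m^{-1}\sum_{i\le m}v_i^*$. If ${\cal D}$ is the set of powers of $2$ in $[1,N]$, the discrete Hardy inequality gives
\begin{equation}\label{eq:hardy}
\sum_{m\in{\cal D}}m(v_m^{**})^2\le8|v|_2^2.
\end{equation}

For a pseudometric space, $\gamma_2(T,d)=\inf\sup_{t}\sum_{s\ge0}2^{s/2}d(t,T_s)$. The infimum is over admissible sequences, that is, sets $T_s\subset T$ with $|T_0|=1$ and $|T_s|\le2^{2^s}$. We use the following facts from \cite{Tal}. Allowing the $T_s$ to lie in a larger space changes $\gamma_2$ by a factor of at most $2$, and $\gamma_2(T,d+d')\lesssim\gamma_2(T,d)+\gamma_2(T,d')$. For a centred gaussian process, $\E\sup_tZ_t$ is equivalent to $\gamma_2$ of the distance $\|Z_t-Z_{t'}\|_{L_2}$ (the Majorizing Measures Theorem). For $T\subset\R^N$,
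\begin{equation}\label{eq:bern-chain}
\E\sup_{t\in T}\Big|\sum_i\eps_it_i\Big|\lesssim\gamma_2(T,|\cdot|_2)+\sup_{t\in T}|t|_2.
\end{equation}

We need two more classical results. By \cite{DMS}, if $S=\sup_{t\in T}|\sum_i\eps_it_i|$, then with probability at least $1-4e^{-u}$,
\begin{equation}\label{eq:DMS}
S\lesssim\E S+\sup_{t\in T}\ \inf_{t=t'+t''}\big(|t'|_1+\sqrt u\,|t''|_2\big).
\end{equation}
By the symmetrization inequality \cite{GZ}, if $x^2\ge8N\sup_{f\in F}\E f^4$, then
\begin{equation}\label{eq:GZ}
\Pr\big(NQ_N(F)>x\big)\le4\Pr\Big(\sup_{f\in F}\Big|\sum_i\eps_if^2(X_i)\Big|>x/4\Big).
\end{equation}

Following \cite{M16}, put $\|h\|_{(p)}=\sup_{1\le l\le p}\|h\|_{L_l}/\sqrt l$.

\begin{Definition}\label{def:Lambda}
For $u,\rho\ge1$ let
$$
\Lambda_{u,\rho}(G)=\inf\sup_{g\in G}\sum_{s\ge0}\sqrt{u2^s}\,\|\Delta_sg\|_{(\rho u2^s)}.
$$
The infimum is over all almost sure representations $g=\sum_{s\ge0}\Delta_sg$ in which $\{\Delta_sg:g\in G\}$ has at most $\exp(u2^s)$ elements for each $s$.
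\end{Definition}

Consider an admissible sequence with nearest point maps $\pi_s$, and set $\pi_{-1}=\pi_0$. If $s_0\ge-1$ and $2^{s_0+1}\le u$, then $\Delta_0g=\pi_{s_0}g$ and $\Delta_sg=\pi_{s_0+s}g-\pi_{s_0+s-1}g$ satisfy the cardinality condition. Taking the largest such $s_0$ gives, for every $\rho$,
\begin{equation}\label{eq:Lambda-gamma}
\Lambda_{u,\rho}(G)\lesssim\gamma_2(G,\psi_2)+\sqrt u\,d_{\psi_2}(G).
\end{equation}
The same links compare $\Lambda_{u,\rho}$ with the parameter $\tilde\Lambda_{s_0,v}$ of \cite{M16}. If $\rho=240r$, $v^2\ge4\rho$ and $u=v^22^{s_0-1}/\rho$, then $\sqrt r\Lambda_{u,\rho}(G)\lesssim v\tilde\Lambda_{s_0,v}(G)$, and the right-hand side is the quantity that appears in the estimate proved there.

Finally, let $K$ be compact and convex, with $0\in K$ and a $\theta$-potential $\Psi$. By \eqref{eq:potential}, $d_\infty(K)\le\sqrt2\,\theta$. On a nonempty, closed, convex set $C\subset K$ the function $\Psi$ has a unique minimizer, which we call the centre $\cen(C)$. Applying \eqref{eq:potential} to two centres, we obtain
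\begin{equation}\label{eq:gain}
\min_{C'}\Psi\ge\min_C\Psi+\|\cen(C')-\cen(C)\|_\infty^2\qquad\text{whenever }C'\subset C.
\end{equation}
Thus, along a decreasing sequence of sets, the squared displacements of the centre add up to at most $\theta^2$. All this applies to subsets of $\R^N$, viewed as classes of functions on $\{1,\dots,N\}$. The next lemma is standard.

\begin{Lemma}\label{lem:width}
If $U\subset\R^N$ has a $\theta$-potential and $(\zeta_i)$ are independent standard gaussian variables, then $\E\sup_{k\in U}\sum_i\zeta_ib_ik_i\le\theta|b|_2$ for every $b\in\R^N$.
\end{Lemma}

\proof Put $\Phi(x)=\sup_{k\in U}(\inr{x,k}-\Psi(k))$, so that $\Phi(0)\le0$. By \eqref{eq:potential},
$$
\Phi(x+z)+\Phi(x-z)\le2\Phi(x)+\sup_{t\ge0}(t|z|_1-t^2)=2\Phi(x)+|z|_1^2/4.
$$
Adding one coordinate at a time, $\E\Phi(\tau\zeta b)\le\tau^2|b|_2^2/8$ for $\tau>0$. The expectation in the lemma is therefore at most $\theta^2/\tau+\tau|b|_2^2/8$, and we optimize in $\tau$.
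\endproof

\section{Bounding the large coordinates}\label{sec:large}

We begin with some reductions, which remain in force until Theorem C has been proved. It suffices to treat $2<q\le4$, with $120r$ in place of $240r$; the case $q=4$ then implies the case $q>4$. We may assume that $F$ is finite and that $0<d_q<\infty$. Fix a decomposition $f=g+k$ of each $f\in F$. Replace $G$ by the set of these $g$, and $K$ by the convex hull of $0$ and these $k$. Now $K$ is compact and finite dimensional. Set
$$
\bar q=\frac{q+2}2,\qquad R=48r,\qquad\rho=120r,\qquad\eta=1/\rho.
$$
Fix a $\theta$-potential $\Psi$ on $K$, and a representation of $G$ as in Definition \ref{def:Lambda} with
$$
\sum_{s\ge0}\sqrt{u2^s}\,a_s(g)\le\Lambda\quad(g\in G),\qquad\text{where }a_s(g)=\|\Delta_sg\|_{(\rho u2^s)}.
$$
Here $\theta>\theta(K)$ and $\Lambda>\Lambda_{u,\rho}(G)$ are arbitrary. We write $d_\infty=d_\infty(K)$ and $\Gamma=\sqrt r(\Lambda+\theta+\sqrt u\,d_\infty)$.

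\begin{Theorem}\label{thm:decomp}
With probability at least $1-3e^{-u}$, for every $f\in F$ one has $P_\sigma f=t'+t''$, where $\|t'\|_{L_{\bar q}^N}\lesssim d_q$ and $|t''|_2\lesssim\Gamma$.
\end{Theorem}

The event in question is the intersection of two events, ${\cal A}$ and ${\cal B}$. The first controls the links.

\begin{Lemma}\label{lem:one}
Let $p\ge1$, $\bar p\ge\max\{p,2R\}$ and $\|h\|_{(\bar p)}\le1$. With probability at least $1-4e^{-p}$, one has $P_\sigma h=v+w$, where $|w|_2\lesssim\sqrt p$, $\|v\|_{L_R^N}\lesssim\sqrt R$, and, if $\bar p\ge\log N$, also $\|v\|_{\psi_2^N}\lesssim1$.
\end{Lemma}

\proof Let $h''=h\IND_{\{|h|>e^2\sqrt{\bar p}\}}$ and $h'=h-h''$. Then $\|h'\|_{L_l}\le e^2\sqrt l$ for all $l\ge1$. Hence $Z=\exp(c(h')^2)$ satisfies $\E Z^2\le2$ for an absolute constant $c>0$. Let $S=\{Z>N/p\}$ and $w=P_\sigma(h'\IND_S)$. We have
$$
\E\exp\big(c(h')^2\IND_S\big)\le1+\E Z\IND_S\le1+\frac{2p}N,\qquad
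\E\exp\Big(\frac pNZ\IND_{S^c}\Big)\le1+\frac{4p}N,
$$
the second because $e^x\le1+2x$ on $[0,1]$. By independence and Markov's inequality, with probability at least $1-2e^{-p}$, both $c|w|_2^2\le3p$ and $N^{-1}\sum_i(Z\IND_{S^c})(X_i)\le5$. The latter gives $\|P_\sigma(h'\IND_{S^c})\|_{\psi_2^N}\lesssim1$, and therefore an $L_R^N$ norm $\lesssim\sqrt R$.

Next, $\mu(h''\ne0)\le e^{-2\bar p}$, so $\E|h''|^R\le(2R)^{R/2}e^{-\bar p}$ by the Cauchy--Schwarz inequality. Thus $\|P_\sigma h''\|_{L_R^N}\le\sqrt{2R}$ with probability at least $1-e^{-\bar p}$. If $\bar p\ge\log N$, then $P_\sigma h''=0$ with probability at least $1-e^{-\bar p}$. Take $v=P_\sigma h-w$.
\endproof

Apply the lemma to each link at level $s$, with $p=3u2^s$ and $\bar p=\rho u2^s$. By the union bound there is an event ${\cal A}$, of probability at least $1-2e^{-u}$, on which $P_\sigma g=\sum_s(v_s(g)+w_s(g))$ for all $g\in G$. The vectors $v_s(g)$ and $w_s(g)$ add up to $P_\sigma\Delta_sg$, depend on $g$ only through $\Delta_sg$, and satisfy
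\begin{equation}\label{eq:links}
\begin{gathered}
|w_s(g)|_2\lesssim\sqrt{u2^s}\,a_s(g),\qquad\|v_s(g)\|_{L_R^N}\lesssim\sqrt R\,a_s(g),\\
\|v_s(g)\|_{\psi_2^N}\lesssim a_s(g)\quad\text{if }\rho u2^s\ge\log N.
\end{gathered}
\end{equation}

For $m\in{\cal D}$ let $p_m=\log(eN/m)$. The numbers $mp_m$ increase with $m$, and $\sum_{n\in{\cal D},\,n\le m}np_n\le4mp_m$. Put
$$
\beta=30\eta=\frac1{4r},\qquad\delta_m=\frac{e^{-14}}2\Big(\frac m{eN}\Big)^{1+\beta}.
$$
To study the $m$-th largest coordinate of $f=g+k$, we cut the chain and set
$$
g_m=\sum_{\{s:\,u2^s\le\eta mp_m\}}\Delta_sg,\qquad f_m=g_m+k.
$$
The next lemma compares an empirical quantile of $f_m$ with a true one. Its point is that the errors are square-summable over all scales.

\begin{Lemma}\label{lem:cuts}
There is an event ${\cal B}$, of probability at least $1-e^{-u}$, on which for every $f\in F$ there are numbers $e_m\ge0$ such that
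$$
(P_\sigma f_m)_m^*\le4f_m^{**}(\delta_m)+e_m\quad(m\in{\cal D}),\qquad\sum_{m\in{\cal D}}me_m^2\lesssim r(\theta^2+ud_\infty^2).
$$
\end{Lemma}

\proof Let $\Xi$ be the set of the numbers $2^l\theta/\sqrt N$, $l=0,1,\dots$, that do not exceed $6\theta$. Note that $|\Xi|+1\le(eN)^2$. A \emph{record of length} $m\in{\cal D}$ consists of
\begin{itemize}
\item the sequence $(g_n)_{n\in{\cal D},\,n\le m}$ for some $g\in G$;
\item a set ${\cal J}\subset{\cal D}\cap[u/\eta,m]$, which may be empty;
\item for each $n\in{\cal J}$, a level $x_n\in\Xi$ and a set $I_n\subset\{1,\dots,N\}\times\{-1,1\}$ with $|I_n|\le\eta n$.
\end{itemize}
Given the sample, a record defines the closed, convex set $C$ of all $h\in K$ such that, for every $n\in{\cal J}$,
$$
(g_n+h)^{**}(\delta_n)\le x_n\qquad\text{and}\qquad\eps\cdot(g_n+h)(X_i)\ge2x_n\ \text{ for all }(i,\eps)\in I_n.
$$
If $C\neq\emptyset$, the \emph{test function} of the record is $\varphi=g_m+\cen(C)$. (The centre is measurable: as a function of the finitely many real numbers that define $C$, it has a Borel graph.)

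\smallskip\noindent{\it Step 1: all test functions are typical.} We first count the records of length $m$. There are at most $\exp(2\eta mp_m)$ sequences $(g_n)$. For each $n\in{\cal D}\cap[u/\eta,m]$ we have $\eta n\ge1$, and the number of choices associated with $n$ is at most
$$
(eN)^2\Big(\frac{2eN}{\eta n}\Big)^{\eta n}\le\Big(\frac{2eN}{\eta n}\Big)^{3\eta n}\le\exp(3\eta np_n+3n).
$$
So there are at most $\exp(14\eta mp_m+6m)$ records.

Fix one of them. Its test function depends only on the $X_i$ whose indices occur in the sets $I_n$, and there are at most $2\eta m\le m/2$ of these. Condition on them. By \eqref{eq:rearr}, each of the other points satisfies $|\varphi(X_i)|>\varphi^{**}(\delta_m)$ with probability at most $\delta_m$. The probability that at least $m/2$ of them do so is at most
$$
(2eN\delta_m/m)^{m/2}=\exp(-7m-15\eta mp_m).
$$
Let ${\cal B}$ be the event that
\begin{equation}\label{eq:test}
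(P_\sigma\varphi)_m^*\le\varphi^{**}(\delta_m)
\end{equation}
for every $m\in{\cal D}$ with $\eta mp_m\ge u$ and every record of length $m$ with $C\ne\emptyset$. Then $\Pr({\cal B}^c)\le\sum_{m\ge1}e^{-m-u}\le e^{-u}$.

\smallskip\noindent{\it Step 2: the choice of $e_m$.} Assume that ${\cal B}$ holds and fix $f=g+k$. Write $y_m=(P_\sigma f_m)^*_m$ and $z_m=f_m^{**}(\delta_m)$. For every $m\in{\cal D}$,
\begin{equation}\label{eq:apriori}
y_m\le z_m+4d_\infty.
\end{equation}
Indeed, if $\eta mp_m<u$ then $f_m=k$. Otherwise, apply \eqref{eq:test} with ${\cal J}=\emptyset$ and use $\|f_m-\varphi\|_\infty\le2d_\infty$.

For $m<u/\eta$ take $e_m=4d_\infty$. Call $m\ge u/\eta$ \emph{active} if $y_m>4\max\{z_m,\theta/\sqrt N\}$, and take $e_m=4\theta/\sqrt N$ for the other $m\ge u/\eta$. So far, the contribution to $\sum me_m^2$ is $\lesssim ud_\infty^2/\eta+\theta^2$.

For an active $m$, choose $x_m=2^l\theta/\sqrt N$ with $y_m/4\le x_m<y_m/2$, and take $e_m=4x_m$. Then $l\ge0$ and $z_m\le x_m$. By \eqref{eq:apriori}, $2x_m\le x_m+4d_\infty$. Hence $x_m\le6\theta$, that is, $x_m\in\Xi$.

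\smallskip\noindent{\it Step 3: each active scale uses up potential.} We build a record whose set $C$ always contains $k$. Start with ${\cal J}=\emptyset$ and treat the active $m$ in increasing order. On reaching $m$, regard the record as having length $m$, and add $m$ to ${\cal J}$ with level $x_m$ and $I_m=\emptyset$. Since $z_m\le x_m$, we still have $k\in C$.

Now repeat the following operation $\lfloor\eta m\rfloor$ times. The current test function has $\varphi^{**}(\delta_m)\le x_m$, so by \eqref{eq:test} fewer than $m$ indices satisfy $|\varphi(X_i)|>x_m$. On the other hand, at least $m$ indices satisfy $|f_m(X_i)|\ge2x_m$. Choose $i$ with
$$
|\varphi(X_i)|\le x_m\qquad\text{and}\qquad|f_m(X_i)|\ge2x_m,
$$
and add $(i,\operatorname{sgn}f_m(X_i))$ to $I_m$. The new set contains $k$, and its centre differs from the previous one by at least $x_m$ at the point $X_i$.

The sets $C$ decrease throughout the construction. Hence, by \eqref{eq:gain},
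$$
\sum_{m\text{ active}}\lfloor\eta m\rfloor x_m^2\le\theta^2.
$$
Since $\lfloor\eta m\rfloor\ge\eta m/2$ for active $m$, the lemma follows.
\endproof

\noindent{\bf Proof of Theorem \ref{thm:decomp}.} Work on ${\cal A}\cap{\cal B}$ and fix $f=g+k$. Put
$$
\tau_m=\sqrt{p_m}\sum_{\{s:\,u2^s>\eta mp_m\}}a_s(g),\qquad W=\sum_{s\ge0}|w_s(g)|\in\R^N.
$$
Then $|W|_2\lesssim\Lambda$, and by Minkowski's inequality
$$
\Big(\sum_{m\in{\cal D}}m\tau_m^2\Big)^{1/2}\le\sum_{s\ge0}a_s(g)\Big(\sum_{\{m:\,\eta mp_m<u2^s\}}mp_m\Big)^{1/2}\le\frac{2\Lambda}{\sqrt\eta}.
$$
If $u2^s>\eta mp_m$, then $\rho u2^s\ge\log(eN)\ge p_m$. Therefore \eqref{eq:rearr} with $p=p_m$, together with \eqref{eq:links}, gives
$$
(g-g_m)^{**}(\delta_m)\lesssim\tau_m,\qquad\big(P_\sigma(g-g_m)\big)_m^{**}\lesssim\tau_m+W_m^{**}.
$$
Since $f=f_m+(g-g_m)$, Lemma \ref{lem:cuts} yields, whenever $2m-1\le N$,
$$
(P_\sigma f)^*_{2m-1}\le4f^{**}(\delta_m)+e_m',\qquad e_m'=e_m+c(\tau_m+W_m^{**}).
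$$
By \eqref{eq:hardy}, $\sum_mm(e_m')^2\lesssim\Gamma^2$. The blocks of ranks $\{2m-1,\dots,4m-2\}$ have $2m$ elements each and cover $\{1,\dots,N\}$. Hence $P_\sigma f=t'+t''$, where $|t''|_2\lesssim\Gamma$ and
$$
\|t'\|_{L_{\bar q}^N}^{\bar q}\lesssim\sum_{m\in{\cal D}}\frac mNf^{**}(\delta_m)^{\bar q}.
$$
We have $\bar q/q=1-2\beta$, and so $(m/N)\delta_m^{-\bar q/q}\lesssim(m/N)^\beta$. By H\"older's inequality the last sum is
$$
\lesssim\Big(\sum_{m\in{\cal D}}\delta_mf^{**}(\delta_m)^q\Big)^{\bar q/q}\Big(\sum_{m\in{\cal D}}\sqrt{m/N}\Big)^{2\beta}.
$$
The second factor is bounded. The intervals $(\delta_m/2,\delta_m]$ are disjoint, so the sum in the first factor is at most $2\int_0^1(f^{**})^q\le2(2d_q)^q$.
\endproof

\section{Decomposing the squares}\label{sec:squares}

This section concerns fixed subsets of $\R^N$, and here we abbreviate $\|\cdot\|_{L_p^N}$ to $\|\cdot\|_p$. Let $0<\alpha\le1/2$ and $R\ge24/\alpha$. By H\"older's inequality,
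\begin{equation}\label{eq:holder}
\|yv\|_2\le\|y\|_{2+2\alpha}\|v\|_R.
\end{equation}
We denote by $B(x,t)$ the closed ball in the norm $\|\cdot\|_R$.

\begin{Theorem}\label{thm:squares}
Let $V\subset\R^N$ be finite. Let $U\subset\R^N$ be compact and convex, with $0\in U$ and a $\theta$-potential. Let $\phi:\R\to[0,\infty)$ be $1$-Lipschitz with $\phi(0)=0$, and put
$$
M=\gamma_2(V,\|\cdot\|_R)+\max_{v\in V}\|v\|_R+\sqrt R\,\theta.
$$
Then, for every finite set $Y\subset\phi(V+U)$,
$$
\E\max_{y\in Y}\Big|\sum_{i=1}^N\eps_iy_i^2\Big|\lesssim\sqrt N\,M\max_{y\in Y}\|y\|_{2+2\alpha}.
$$
\end{Theorem}

When $U=\{0\}$ this follows at once from \eqref{eq:holder} and \eqref{eq:bern-chain}. The difficulty is that $\theta$ does not control $\gamma_2(U,\|\cdot\|_R)$. It does control a square-summed version of it.

\begin{Lemma}\label{lem:measures}
For every integer $J$ there are measures $\nu_j$ on $U$, $j\le J$, each of mass at most $1$, such that for every $k\in U$,
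$$
\sum_{j\le J}4^j\log\frac1{\nu_j(B(k,2^{j+2}))}\lesssim R\theta^2+4^J.
$$
\end{Lemma}

\proof Consider an alphabet with a letter $\star$ of weight $1/2$, and letters $(i,\eps,l)$ of weight $2^{-l-2}/N$, where $i\le N$, $\eps=\pm1$ and $l\ge1$. The weights add up to $1$. The weight of a word is the product of the weights of its letters.

A word acts on a state $(C,j)$, starting from $(U,J)$. The letter $\star$ lowers $j$ by one. The letter $(i,\eps,l)$ replaces $C$ by
$$
\{h\in C:\ \eps\cdot(h-\cen(C))_i\ge2^{j+l}\}.
$$
Words that lead to the empty set are discarded. Among the words that end with their $(J-j+1)$-th star, none is a prefix of another, so their total weight is at most $1$. Define $\nu_j$ by placing the weight of each such word at the centre of its final set.

Given $k\in U$, we write a random word that keeps $k$ in $C$. In the state $(C,j)$, put $h=k-\cen(C)$. If $\|h\|_R\le2^{j+2}$, write $\star$. Otherwise there are $\eps$ and $l\ge1$ for which $S=\{i:\eps h_i\ge2^{j+l}\}$ has at least $4^{-Rl}N$ elements. Indeed, if there were none, the inequality
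$$
|h|\le2^{j+1}+\sum_{l\ge1}2^{j+l}\IND_{\{|h|\ge2^{j+l}\}}
$$
would give $\|h\|_R\le2^{j+2}$. Select such a pair $(\eps,l)$ by a fixed rule, choose $i$ uniformly in $S$, and write $(i,\eps,l)$.

Define the cost of a letter to be the logarithm of the ratio between its conditional probability and its weight. A star costs $\log2$. A letter $(i,\eps,l)$ costs at most $\log(2^{l+2}4^{Rl})\le R4^l$, and by \eqref{eq:gain} it increases $\min_C\Psi$ by at least $4^{j+l}$. Hence each scale ends after finitely many letters, and the total costs $\chi_j$ incurred at the scales $j$ satisfy $\sum_{j\le J}4^j\chi_j\le R\theta^2+4^J$.

At the end of scale $j$ the centre lies in $B(k,2^{j+2})$. Thus, by Jensen's inequality,
$$
\nu_j(B(k,2^{j+2}))\ge\E\exp\Big(-\sum_{j'=j}^J\chi_{j'}\Big)\ge\exp\Big(-\sum_{j'=j}^J\E\chi_{j'}\Big).
$$
Take logarithms, multiply by $4^j$ and sum over $j$.
\endproof

The theorem is homogeneous (rescaling $\phi$ with the sets), so we assume that $\max_Y\|y\|_{2+2\alpha}=1$. Every $y\in Y$ has $\|y\|_R\le M$, and hence $M\ge1$. Let $J\ge1$ be the integer with $M<2^J\le2M$.

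\begin{Lemma}\label{lem:nets}
There are maps $\pi_j:Y\to Y$ for $j<J$, and $\pi_J\equiv0$, together with functions $n_j:\pi_jY\to[0,\infty)$, such that for all $y\in Y$ and $j\le J$,
$$
\|y-\pi_jy\|_R\le2^j,\qquad\sum_{z\in\pi_jY}e^{-n_j(z)}\le1,\qquad\sum_{j\le J}4^jn_j(\pi_jy)\lesssim M^2.
$$
\end{Lemma}

\proof Take an optimal admissible sequence $(V_s)$ of $V$. Define $\nu'$ by placing mass $2^{-2^{s+1}}$ at each point of $V_s$, for every $s$; its total mass is at most $1$. For $v\in V$, let $s_j$ be the least $s$ with $\operatorname{dist}(v,V_s)\le2^j$. Then $\log(1/\nu'(B(v,2^j)))\le2^{s_j+1}$, and
$$
\Big(\sum_{j\le J}4^j2^{s_j}\Big)^{1/2}\le\sum_{j\le J}2^j2^{s_j/2}\le2^{J+1}+2\sum_{s\ge1}2^{s/2}\operatorname{dist}(v,V_{s-1})\lesssim M.
$$
Let $\mu_j$ be the image of $\nu'\otimes\nu_{j-4}$ under $(v,k)\mapsto\phi(v+k)$. For $j<J$ put $n_j(y)=\log(1/\mu_j(B(y,2^{j-1})))$. Since $2^{j-4}+2^{j-2}\le2^{j-1}$, the last display and Lemma \ref{lem:measures} give $\sum_{j<J}4^jn_j(y)\lesssim M^2$ for every $y\in Y$.

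Fix $j<J$ and go through $Y$ in order of non-decreasing $n_j$. Keep a point if its ball of radius $2^{j-1}$ is disjoint from the balls of the points already kept. By disjointness, $\sum e^{-n_j(z)}\le1$, where the sum is over the kept points. Each $y$ is within $2^j$ of a kept point $\pi_jy$ with $n_j(\pi_jy)\le n_j(y)$. Finally, put $n_J(0)=0$.
\endproof

Next, we turn these approximations into pointwise upper bounds.

\begin{Lemma}\label{lem:envelope}
For $y\in Y$ there are vectors $b_j\ge0$, $j<J$, each determined by $(j,\pi_jy,\pi_{j+1}y)$, such that $y\le\max_jb_j$ and
$$
\sum_{j<J}\|b_j\|_2\lesssim\alpha^{-1/2},\qquad\sum_{j<J}4^{-j}\|b_j\|_4^4\lesssim1.
$$
Only finitely many of the $b_j$ are nonzero.
\end{Lemma}

\proof Set $\pi_jy=0$ for $j>J$, and let $D_j=|\pi_jy-\pi_{j+1}y|$, so that $\|D_j\|_R\le3\cdot2^j$. Since $Y$ is finite, $\pi_jy=y$ and $D_j=0$ for all sufficiently negative $j$. For $j\ge0$ let $\lambda_j=3\cdot2^{(1+\alpha)j}$. Let $A_0=\{1,\dots,N\}$ and, for $j\ge1$, $A_j=\{4\lambda_j\le\pi_jy\le48\lambda_j\}$. Define
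$$
b_j=\begin{cases}32\cdot2^{-j/4}D_j,&j<0,\\[1mm]
32\big(\lambda_j\IND_{A_j}+2^jD_j\IND_{\{D_j>\lambda_j\}}\big),&0\le j<J.\end{cases}
$$

Suppose that at some coordinate, which we omit from the notation, $b_j<y$ for all $j$. Then $y>32\lambda_0\ge8\lambda_1$, so there is $l\ge1$ with $8\lambda_l\le y<32\lambda_l$. Moreover, $D_j\le2^{j/4}y/32$ for $j<0$, and $D_j\le\lambda_j+2^{-j}y/32$ for $j\ge0$. Therefore
$$
|y-\pi_ly|\le\sum_{j<l}D_j\le\lambda_l+y/4\le y/2.
$$
It follows that $l<J$ and that the coordinate belongs to $A_l$. But then $b_l\ge32\lambda_l>y$, a contradiction.

We turn to the norms. For $j<0$ we have $\|b_j\|_4\lesssim2^{3j/4}$, which suffices for both sums. Put $t_0=1$, and for $j\ge1$ let $t_j$ be the proportion of coordinates at which $3\lambda_j\le y\le49\lambda_j$. Each coordinate is counted a bounded number of times, so $\sum_{j\ge0}t_j\lambda_j^{2+2\alpha}\lesssim1$.

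By Markov's inequality, each of the sets $\{|y-\pi_jy|>\lambda_j\}$ and $\{D_j>\lambda_j\}$ has proportion at most $2^{-\alpha Rj}\le2^{-24j}$. Hence, for $p\in\{2,4\}$ and $0\le j<J$,
$$
\|b_j\|_p\lesssim\lambda_jt_j^{1/p}+\lambda_j2^{-6j}+2^j\|D_j\|_8\,2^{-3j}\lesssim\lambda_jt_j^{1/p}+2^{-j}.
$$
The Cauchy--Schwarz inequality gives $\sum_j\lambda_jt_j^{1/2}\lesssim(\sum_j\lambda_j^{-2\alpha})^{1/2}\lesssim\alpha^{-1/2}$, which proves the first estimate. The second follows from $4^{-j}\lambda_j^4\le9\lambda_j^{2+2\alpha}$.
\endproof

\noindent{\bf Proof of Theorem \ref{thm:squares}.} For each $y\in Y$ fix $v(y)\in V$ and $k(y)\in U$ with $y=\phi(v(y)+k(y))$. For $j<J$, call $\omega_j(y)=(j,\pi_jy,\pi_{j+1}y)$ a \emph{label}. A label $\omega=(j,z,z')$ determines a vector $b_\omega$ by Lemma \ref{lem:envelope}. Put $n(\omega)=n_j(z)+n_{j+1}(z')+J-j\ge1$. By Lemma \ref{lem:nets},
\begin{equation}\label{eq:kraft}
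\sum_\omega e^{-n(\omega)}\le1,\qquad\sum_{j<J}4^jn(\omega_j(y))\lesssim M^2.
\end{equation}

Let $\xi$ be the centred gaussian process on $\R$ with covariance $\exp(-(x-x')^2)$. It has variance $1$, and
$$
\min\{1,|x-x'|\}\le\|\xi(x)-\xi(x')\|_{L_2}\le\sqrt2\,|x-x'|.
$$
Take independent copies $\xi_{\omega,i}$ of $\xi$ and define
$$
Z_\omega(k)=\sum_{\{i:\,b_{\omega,i}>0\}}b_{\omega,i}^2\,\xi_{\omega,i}(k_i/b_{\omega,i}),\qquad Z_y=\sum_{j<J}Z_{\omega_j(y)}(k(y)).
$$
We claim that for $y,y'\in Y$, with corresponding vectors $v,k$ and $v',k'$,
\begin{equation}\label{eq:metric}
|y^2-(y')^2|_2\le4\sqrt N\,\|v-v'\|_R+2\|Z_y-Z_{y'}\|_{L_2}.
\end{equation}
Consider a coordinate $i$ at which, say, $y_i>y_i'$. Choose $j$ such that $\omega=\omega_j(y)$ satisfies $y_i\le b:=b_{\omega,i}$. Since $y_i-y_i'\le\min\{y_i,|v_i-v_i'|+|k_i-k_i'|\}$,
$$
y_i^2-(y_i')^2\le2y_i|v_i-v_i'|+2b^2\min\{1,|k_i-k_i'|/b\}.
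$$
The contribution of $\xi_{\omega,i}$ to $Z_y-Z_{y'}$ has standard deviation at least $b^2\min\{1,|k_i-k_i'|/b\}$ if $\omega_j(y')=\omega$, and equal to $b^2$ otherwise. Now \eqref{eq:metric} follows from independence, and from \eqref{eq:holder} applied to $\max\{y,y'\}$ and $v-v'$.

By \eqref{eq:holder}, $|y^2|_2\le\sqrt NM$. Hence \eqref{eq:bern-chain}, \eqref{eq:metric} and the Majorizing Measures Theorem give
$$
\E\max_{y\in Y}\Big|\sum_i\eps_iy_i^2\Big|\lesssim\sqrt NM+\E\max_{y\in Y}Z_y.
$$

Let $S_\omega=\max_{y\in Y}Z_\omega(k(y))$. The Sudakov--Fernique inequality and Lemma \ref{lem:width} show that $\E S_\omega\le\sqrt2\,\theta|b_\omega|_2$. Each $Z_\omega(k)$ has standard deviation $|b_\omega|_4^2$. By gaussian concentration and \eqref{eq:kraft}, for every $t>0$, with probability at least $1-e^{-t^2}$, all the labels satisfy
$$
S_\omega\le\sqrt2\,\theta|b_\omega|_2+(1+t)\sqrt{2n(\omega)}\,|b_\omega|_4^2.
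$$
On this event, for every $y\in Y$,
\begin{align*}
\frac{Z_y}{\sqrt N}&\lesssim\theta\sum_j\|b_j\|_2+(1+t)\Big(\sum_j4^jn(\omega_j(y))\Big)^{1/2}\Big(\sum_j4^{-j}\|b_j\|_4^4\Big)^{1/2}\\
&\lesssim\theta\alpha^{-1/2}+(1+t)M.
\end{align*}
Since $\theta\alpha^{-1/2}\le M$, integration in $t$ gives $\E\max_yZ_y\lesssim\sqrt NM$.
\endproof

\section{From the decompositions to concentration}\label{sec:conc}

\noindent{\bf Proof of Theorem C.} We return to the setting of Section \ref{sec:large} and fix a sample in ${\cal A}\cap{\cal B}$. Let $\alpha=(q-2)/4$, so that $2+2\alpha=\bar q$ and $R=48r\ge24/\alpha$.

Put $v(g)=\sum_sv_s(g)$, $w(g)=\sum_sw_s(g)$ and $V=\{v(g):g\in G\}$. By \eqref{eq:links}, for an absolute constant $c_1$,
\begin{equation}\label{eq:V}
|w(g)|_2\le c_1\Lambda,\qquad\|v(g)\|_{L_R^N}\lesssim\sqrt{R/u}\,\Lambda,\qquad\gamma_2(V,L_R^N)\lesssim\sqrt R\,\Lambda.
\end{equation}
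To see the last bound, choose $s_1$ with $3u\le2^{s_1}<6u$. The partial sums $\sum_{s'\le s}v_{s'}(g)$ take at most $\exp(u2^{s+1})\le2^{2^{s+s_1}}$ values. Use them as the approximating set at level $s+s_1$, and use $\{0\}$ at the levels below $s_1$.

Let $U=P_\sigma K+c_1\Lambda B_2^N$, so that $P_\sigma F\subset V+U$. The function
\begin{equation}\label{eq:sum-potential}
x\mapsto\min\big\{2\Psi(k)+4|w|_2^2:\ x=P_\sigma k+w,\ k\in K,\ |w|_2\le c_1\Lambda\big\}
\end{equation}
satisfies \eqref{eq:potential} and is lower semicontinuous by compactness. It is therefore a $\theta'$-potential on $U$, with $\theta'\lesssim\theta+\Lambda$. Thus the parameter $M$ of Theorem \ref{thm:squares} satisfies $M\lesssim\Gamma$.

Define $\lambda$ by $\lambda^{\bar q-2}=Nd_q^{\bar q}/\Gamma^2$, and let $\phi(x)=\min\{|x|,\lambda\}$. Given $f=g+k\in F$, write $t=P_\sigma f=t'+t''$ as in Theorem \ref{thm:decomp}. Put $y=\phi(t)$ and $z=|t|-y$. Then
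\begin{align*}
\|y\|_{L_{\bar q}^N}&\le\|t'\|_{L_{\bar q}^N}+\big(\lambda^{\bar q-2}|t''|_2^2/N\big)^{1/\bar q}\lesssim d_q,\\
|z|_2&\le|t''|_2+\big(\lambda^{2-\bar q}|t'|_{\bar q}^{\bar q}\big)^{1/2}\lesssim\Gamma.
\end{align*}
Consequently,
\begin{equation}\label{eq:peaky}
|t^2-y^2|_1\le2|y|_2|z|_2+|z|_2^2\lesssim\sqrt Nd_q\Gamma+\Gamma^2.
\end{equation}
Theorem \ref{thm:squares}, applied to $Y=\phi(P_\sigma F)$, gives $\E_\eps\max_Y|\sum_i\eps_iy_i^2|\lesssim\sqrt Nd_q\Gamma$.

To obtain a tail estimate, note that $y^2\le y|w(g)|+y(|v(g)|+|P_\sigma k|)$. By \eqref{eq:V} and \eqref{eq:holder},
$$
|y\,w(g)|_1+\sqrt u\,\big|y(|v(g)|+|P_\sigma k|)\big|_2\lesssim\sqrt Nd_q\big(\sqrt R\,\Lambda+\sqrt u\,d_\infty\big)\lesssim\sqrt Nd_q\Gamma.
$$
Hence \eqref{eq:DMS} and \eqref{eq:peaky} show that, with probability at least $1-4e^{-u}$ in the signs,
$$
\max_{f\in F}\Big|\sum_i\eps_if^2(X_i)\Big|\lesssim\sqrt Nd_q\Gamma+\Gamma^2.
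$$
Unconditionally, this has probability at least $1-7e^{-u}$. Finally, since $1/q+1/(2r)=1/2$,
$$
(\E f^4)^{1/2}\le\|f\|_{L_q}\|f\|_{L_{2r}}\le d_q(\sqrt{2r}\,\Lambda+d_\infty)\lesssim d_q\Gamma.
$$
So \eqref{eq:GZ} applies, and the theorem holds with probability at least $1-28e^{-u}$.
\endproof

\noindent{\bf Proof of Theorem A.} The tail estimate is Theorem C for $G=F$ and $K=\{0\}$, combined with \eqref{eq:Lambda-gamma}. If $F$ is symmetric, then $d_{\psi_2}\lesssim\gamma_2(F,\psi_2)$, and integration in $u$ gives the bound on the expectation.
\endproof

\subsection{Optimality}

\noindent{\bf Proof of Theorem B.} Divide $[0,1]$ into $n$ equal intervals. Let $f_j$ equal $1$ and $-1$ on the two halves of the $j$-th interval, and $0$ elsewhere. Then $\|f_j\|_{\psi_2}=1/\sqrt{\log(n+1)}$. The class $F_n=\{\pm f_j:j\le n\}$ has $2n$ elements, so $\gamma_2(F_n,\psi_2)\le c_0$ for an absolute constant $c_0$.

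Fix an integer $l\ge1$ and $0<\eps<1/l$. Take $N=\lceil n^{1-\eps}\rceil$ and let $n\to\infty$. The probability $p$ that a given interval contains at least $l$ sample points satisfies
$$
np\ge n\binom Nln^{-l}(1-1/n)^N=(1+o(1))\,n^{1-l\eps}/l!\to\infty.
$$
Multinomial counts are negatively associated \cite{JP}, so the probability that no interval contains at least $l$ points is at most $(1-p)^n\to0$. Since $N/n\to0$, we obtain $N\E Q_N(F_n)\ge l-o(1)$. Hence \eqref{eq:form} implies
\begin{equation}\label{eq:load}
l-o(1)\le c_0A\sqrt N\,\|\IND_{[0,1/n]}\|_E+c_0^2B.
\end{equation}

Take $l>c_0^2B+1$ and $\eps=1/(2l)$, and set $q_0=2/(1-\eps)>2$. By \eqref{eq:load} and monotonicity, $\|\IND_{[0,t]}\|_E\ge c't^{1/q_0}$ for some $c'>0$ and all $0<t\le1$. Therefore $f^*(t)\le\|f\|_E\,t^{-1/q_0}/c'$, and $E$ dominates $L_q$ for every $2<q<q_0$.

Now let $E=L_q$. Choose an integer $l\in[r/2,r)$ and $\eps\in(1/r,1/l)$. The first term on the right of \eqref{eq:load} is of order $n^{(1/r-\eps)/2}$ and tends to $0$. Thus $B\ge r/(2c_0^2)$.

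To bound $A$, take $F=\{f_1,-f_1\}$ with $n=\lceil e^r\rceil$, multiply \eqref{eq:form} by $\sqrt N$, and let $N\to\infty$. The central limit theorem gives $n^{-1/2}\lesssim An^{-1/q}/\sqrt{\log n}$. Hence $A\gtrsim n^{-1/(2r)}\sqrt{\log n}\gtrsim\sqrt r$.
\endproof

\section{Applications}\label{sec:app}

\subsection{The $L_2$ diameter}

By Theorem B, \eqref{eq:form} is false for $E=L_2$. The dependence on $q$ in Theorem A shows that it fails only by a logarithm.

\begin{Corollary}\label{cor:L2}
Let $d_2=\sup_{f\in F}\|f\|_{L_2}>0$ and $L=\log(ed_{\psi_2}/d_2)$. For $u\ge1$ put $\gamma=\gamma_2(F,\psi_2)+\sqrt u\,d_{\psi_2}$. With probability at least $1-ce^{-u}$,
$$
Q_N(F)\lesssim\sqrt L\,d_2\frac{\gamma}{\sqrt N}+L\frac{\gamma^2}N.
$$
\end{Corollary}

\proof Note that $L\ge1$, and choose $q$ so that $r=2L$. By H\"older's inequality, $d_q\le d_2(d_4/d_2)^{1/L}\lesssim d_2$. Apply Theorem A.
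\endproof

Let $X$ be isotropic with $\|\inr{X,t}\|_{\psi_2}\le\kappa|t|_2$, and let $T\subset S^{n-1}$. The corollary bounds $\sup_{t\in T}|(\sum_i\inr{X_i,t}^2)^{1/2}-\sqrt N|$ by a multiple of $\kappa\sqrt{\log(e\kappa)}\,(\gamma_2(T,|\cdot|_2)+\sqrt u)$. This is the optimal dependence on $\kappa$ found by Jeong, Li, Plan and Y{\i}lmaz \cite{JLPY}. Corollary \ref{cor:L2} extends it to arbitrary classes, with no comparison between the $\psi_2$ and $L_2$ distances.

\subsection{Product processes}

The product estimate of \cite{M16} also extends to every $q>2$.

\begin{Corollary}
Let $F\subset G+K$ and $H\subset G'+K'$. Define $\Gamma_F$ and $\Gamma_H$ by \eqref{eq:Gamma}, with $480r$ in place of $240r$. With probability at least $1-ce^{-u}$,
$$
\sup_{f\in F,\,h\in H}\Big|\frac1N\sum_{i=1}^Nf(X_i)h(X_i)-\E fh\Big|\lesssim\frac{d_q(F)\Gamma_H+d_q(H)\Gamma_F}{\sqrt N}+\frac{\Gamma_F\Gamma_H}N.
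$$
\end{Corollary}

\proof As before, we may assume that $F$ and $H$ are finite and that $K$ and $K'$ are compact. For $a>0$ we have $4fh=(af+h/a)^2-(af-h/a)^2$. Apply Theorem C to the classes $aF\pm H/a$, with $2u$ in place of $u$. Adding the links, and combining the potentials as in \eqref{eq:sum-potential}, shows that their parameter is $\lesssim a\Gamma_F+\Gamma_H/a$. Thus $N$ times the supremum is $\lesssim a^2S_F+a^{-2}S_H+S$, where $S_F=\Gamma_F(\sqrt Nd_q(F)+\Gamma_F)$, $S_H$ is defined likewise, and
$$
S=\Gamma_F\big(\sqrt Nd_q(H)+\Gamma_H\big)+\Gamma_H\big(\sqrt Nd_q(F)+\Gamma_F\big).
$$
It remains to note that $\inf_a(a^2S_F+a^{-2}S_H)=2\sqrt{S_FS_H}\le S$.
\endproof

\subsection{Uniformly convex bodies}

Let $D\subset\R^n$ be a symmetric convex body whose norm is $2$-convex with constant $\kappa\ge1$, that is,
$$
\Big\|\frac{x+y}2\Big\|_D^2+\kappa^{-2}\Big\|\frac{x-y}2\Big\|_D^2\le\frac{\|x\|_D^2+\|y\|_D^2}2.
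$$
For the unit ball of $\ell_p^n$, $1<p\le2$, one may take $\kappa^2=1/(p-1)$ \cite{BCL}.

\begin{Corollary}\label{cor:convex}
Let $X$ be any random vector in $\R^n$, let $T\subset D$ and $F=\{\inr{t,\cdot}:t\in T\}$. If $H=\E\max_{i\le N}\|X_i\|_{D^\circ}^2$, then for every $q>2$,
$$
\E Q_N(F)\lesssim d_q\sqrt{\frac{r\kappa^2H}N}+\frac{r\kappa^2H}N.
$$
\end{Corollary}

\proof Assume that $0<H<\infty$. Let $S=\{x:\|x\|_{D^\circ}^2\le2H\}$, $k_t=\inr{t,\cdot}\IND_S$ and $K=\{k_t:t\in D\}$. Then $\|k_t\|_\infty^2=2H\|t\|_D^2$, so $\Psi(k_t)=4\kappa^2H\|t\|_D^2$ is a $2\kappa\sqrt H$-potential. Theorem C with $G=\{0\}$, integrated in $u$, gives the required bound for $\{k_t:t\in T\}$.

Write $Y_i=\|X_i\|_{D^\circ}^2$. The part of the process outside $S$ contributes at most $2\E Y_1\IND_{\{Y_1>2H\}}$. This is at most $4H/N$, because by independence and Markov's inequality,
$$
H\ge\sum_{i=1}^N\E Y_i\IND_{\{Y_i>2H\}}\cdot\Pr\Big(\max_{j\ne i}Y_j\le2H\Big)\ge\frac N2\,\E Y_1\IND_{\{Y_1>2H\}}.
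$$
\endproof

The estimates for $2$-convex bodies in \cite{GR,DKM} use only the $L_2$ diameter and contain logarithms of $N$. Corollary \ref{cor:convex} removes these logarithms as soon as any moment above the second is controlled.

For $D=B_2^n$ and an isotropic vector with $|X|_2\lesssim\sqrt n$, the corollary contains the rate $\sqrt{n/N}$ of \cite{ALPT,Tik}. Since $d_q\lesssim n^{1/(2r)}$ in this case, the choice $r=2\log(en)$ also recovers Rudelson's rate $\sqrt{n\log n/N}$ \cite{Rud}. These results and the main theorem of \cite{M10} are thus instances of one inequality.

\begin{Remark}\label{rem:gap}
{\rm The summand $K$ in Theorem C cannot be absorbed into $G$. Let $\Omega$ be the disjoint union of sets $I_1,\dots,I_n$ with $|I_j|=4^j$, and let $\mu$ spread mass $1/n$ uniformly over each. The Euclidean unit ball $F$ of $\R^\Omega$ has $\theta(F)\le\sqrt2$.

For each $j$ choose at least $\exp(c4^j)$ sign vectors $\sigma_j$ on $I_j$, any two of which differ in at least a quarter of the coordinates. The functions that equal $n^{-1/2}2^{-j}\sigma_j$ on $I_j$ for every $j$ belong to $F$. Two of them that differ on $I_j$ are at $L_4$ distance $\gtrsim n^{-3/4}2^{-j}$. Up to a constant, the $L_4$ distance therefore dominates the increments of the process $\sum_jn^{-3/4}2^{-j}\zeta_{(\sigma_1,\dots,\sigma_j)}$, where the $\zeta$'s are independent standard gaussian variables. Choosing $\sigma_1,\sigma_2,\dots$ greedily shows that its expected supremum is $\gtrsim n^{1/4}$. Hence, for all $u\ge1$ and $\rho\ge4$,
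$$
\min\{\gamma_2(F,\psi_2),\Lambda_{u,\rho}(F)\}\gtrsim\gamma_2(F,L_4)\gtrsim n^{1/4}.
$$}
\end{Remark}

\end{document}
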